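\documentclass[11pt, reqno, oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{subsection}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\opt}{\psi_{\mathrm{opt}}}
\DeclareMathOperator{\card}{card}

\title{On the stability of the random traveling salesman tour:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take $n$ random points in the unit cube and resample one of them. Doing this to each point in turn produces $n$ optimal traveling salesman tours. How many of these are really different? Chatterjee and Ray proved that all but a small fraction of them fall into $O(1)$ clusters. We give a short and elementary proof of their theorem. The idea is to maximize a log-partition function over well-separated families of tours, and to integrate the second derivative of the maximum in one coordinate at a time. This replaces the Markov chains, the Taylor remainder estimates and the Sudakov minoration of the original argument. It also gives an explicit bound on the number of clusters, and it extends the theorem to every probability density on $\R^d$.
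\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $X_1,\ldots,X_n$ be independent uniform points in $[0,1]^d$, where $d\ge 2$. A \textit{tour} is a Hamiltonian cycle on $\{1,\ldots,n\}$, and two tours are compared through their edge sets:
\[
d_n(G,H):=\frac1n\card\bigl(E(G)\,\Delta\,E(H)\bigr).
\]
Moving a single point barely changes the length of the shortest tour, but it might change a positive fraction of the edges. Could each of the $n$ points lead to a rearrangement of its own? The following theorem says that it cannot. Apart from the bound on $K$, it is the main theorem of Chatterjee and Ray \cite[Theorem 1.1.1]{CR}.

\begin{thm}\label{main}
Let $d\ge2$, and let $\X=(X_1,\ldots,X_n)$ consist of i.i.d.\ uniform points in $[0,1]^d$. For each $i$, form $\X^{(i)}$ from $\X$ by replacing $X_i$ with a copy $X_i'$ that is independent of $\X$, and let $\widehat G_i$ be the shortest tour for $\X^{(i)}$. For all $\varepsilon,\delta\in(0,1)$ there is an integer $K$ such that the following holds for every $n$. With probability at least $1-\delta$, there is a set $S\subseteq\{1,\ldots,n\}$ with $\card(S)\ge(1-\varepsilon)n$ such that $K$ balls of $d_n$-radius $\varepsilon$ cover $\{\widehat G_i:i\in S\}$. One can take
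\[
K\le\exp\bigl(C(\varepsilon\delta)^{-20}\bigr),
\]
where $C$ depends only on $d$.
\end{thm}

Our purpose is to prove this with one-variable calculus, Markov's inequality and a union bound. Chatterjee and Ray also have a version for bounded densities satisfying continuity, smoothness and tail conditions \cite[Theorem 3.10.3]{CR}. We recover it as well: Theorem~\ref{general} below shows that none of these conditions is needed. We do not attempt to reprove the results of \cite{CR} on other optimization problems.

The plan is as follows. Section~\ref{lit} compares the two proofs and records what is borrowed. Section~\ref{frame} introduces a Gibbs measure on well-separated solutions, and Section~\ref{abs} proves the one inequality that we need about it. Theorem~\ref{main} is proved in Section~\ref{unif}, and arbitrary densities are treated in Section~\ref{dens}. The appendix contains the proofs of two elementary lemmas on tour lengths.

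\subsection{Literature review}\label{lit}
Questions of this kind belong to the study of \textit{near optimal solutions}. Aldous \cite{Aldous} proved that all near optimal solutions of the random assignment problem are close to the optimum, and Aldous, Bordenave and Lelarge \cite{ABL} did the same for minimum spanning trees. The opposite behavior, \textit{multiple valleys}, is studied in \cite{ChaBook}. Recent work on the Euclidean traveling salesman problem (TSP) includes concentration inequalities \cite{DMT} and a planar central limit theorem \cite{Su}. Those results concern the optimal length, not the distance between optimal tours. The only earlier proof of Theorem~\ref{main} that we know is the one in \cite{CR}.

That proof has three parts.
\begin{enumerate}[label=(\Roman*)]
\item Each $\widehat G_i$ is close to a ``sister'' tour that is near optimal for $\X$.
\item Near optimal tours that are far apart in $d_n$ have very different length gradients, because few vertices meet a long edge or have a degenerate neighborhood. The degenerate vertices are counted by a Poisson approximation, Pinsker's inequality and a second moment computation.
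\item There cannot be many near optimal tours with very different gradients. For this, all the points take a stationary Metropolis--Hastings or Langevin step, and the lengths are Taylor expanded. Sudakov minoration is applied to the linear term. The rejections or the drift, and the Taylor remainders, are then bounded uniformly over near optimal tours.
\end{enumerate}
Parts (II) and (III) are carried out in \cite[Theorems 2.1.6, 2.1.13 and 3.8.3]{CR}. We keep the sister tours of (I), and the classification of vertices in (II); both ideas are due to Chatterjee and Ray. We count degenerate vertices by a union bound. Part (III) is replaced entirely by Theorem~\ref{key}, in which nothing is randomly perturbed and there is no remainder term.

The tools behind Theorem~\ref{key} have their own history. Bounding Gibbs fluctuations by integrating the second derivative of a free energy is standard for disordered systems; see \cite{GG,ChaRFIM}. Following an optimum as a function of one input, with the others frozen, is the idea of the isolation lemma \cite{MVV,BV}. Partition functions maximized over separated sets appear in the definition of topological pressure \cite{Walters}. Our contribution is to combine these: the fluctuation bound survives the maximization over separated sets, and it then controls the number of clusters.

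\subsection{Notation}
We put $[n]=\{1,\ldots,n\}$ and write $|\cdot|$ for the Euclidean norm. Balls are closed, and cubes have sides parallel to the axes. The letter $C$ stands for a finite constant that depends only on $d$ and may change from line to line. For $\x=(x_1,\ldots,x_n)\in(\R^d)^n$, we let $r_i(\x):=\min_{j\ne i}|x_i-x_j|$, and $\nabla_i$ is the gradient in $x_i$.

\subsection{Theoretical framework}\label{frame}
Let $\mathcal S$ be a finite set of solutions with a pseudo-metric $\rho$. Each $G\in\mathcal S$ has a cost $\psi_G(\x)$, which depends continuously on an input $\x$ in a Euclidean space. Let $\opt:=\min_G\psi_G$, and call $\psi_G-\opt$ the \textit{excess} of $G$. An \textit{$\varepsilon$-packing} is a non-empty subset of $\mathcal S$ whose distinct elements are at distance greater than $\varepsilon$ from each other.

\begin{defn}\label{gibbs}
Fix $\varepsilon,\beta>0$ and an integer $m\ge1$. Let $\mathcal A$ be the collection of all $\varepsilon$-packings with at most $m$ elements, listed in a fixed order. Define
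\[
W(\x):=\max_{A\in\mathcal A}\,\sum_{G\in A}e^{-\beta(\psi_G(\x)-\opt(\x))},
\]
and let $A(\x)$ be the first packing that attains the maximum. Let $\mu_\x$ be the probability measure on $A(\x)$ given by
\[
\mu_\x(G):=\frac{e^{-\beta(\psi_G(\x)-\opt(\x))}}{W(\x)}.
\]
We write $\langle\cdot\rangle$ for the average over two independent samples $G,H$ from $\mu_\x$.
\end{defn}

It is important that $\mathcal A$ does not depend on $\x$. The next lemma explains the strategy. A bound on $W$ gives a covering of the near optimal solutions, and $W$ is bounded as soon as two samples from $\mu_\x$ tend to be close.

\begin{lmm}\label{soft}
The following hold for every input $\x$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Any set of at most $m$ solutions, each with excess at most $\theta$, can be covered by at most $We^{\beta\theta}$ balls of radius $\varepsilon$.
\item If $W>2$, then $\langle\rho(G,H)\rangle\ge\varepsilon/2$.
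\item $\langle\psi_G-\opt\rangle\le m/\beta$.
\end{enumerate}
\end{lmm}

\begin{proof}
(a) Take a maximal $\varepsilon$-packing $A$ inside the given set. The balls of radius $\varepsilon$ around its elements cover the set. Since $A\in\mathcal A$, we have $\card(A)e^{-\beta\theta}\le W$.

(b) Every atom of $\mu_\x$ has mass at most $1/W<1/2$. So $G\ne H$ with probability at least $1/2$, and in that case $\rho(G,H)>\varepsilon$.

(c) An optimal solution forms a packing by itself, so $W\ge1$. A solution of excess $t$ therefore contributes at most $te^{-\beta t}\le1/\beta$ to the average, and $A(\x)$ has at most $m$ elements.
\end{proof}

\section{Main abstract result}\label{abs}

\subsection{A general bound on Gibbs fluctuations}
The following theorem says that, for large $\beta$, two samples from $\mu_\x$ usually respond to a change of the input in nearly the same way. The bound does not involve $\mathcal S$, $\varepsilon$ or $m$.

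\begin{thm}\label{key}
In the setting of Definition~\ref{gibbs}, let one real coordinate $t$ of the input vary over $[a,b]$, with the others fixed. Suppose that each $\psi_G$ is a real-analytic function of $t$ on a neighborhood of $[a,b]$, and that $|\psi_G'|\le B$ and $\psi_G''\le h$ on $[a,b]$, for a constant $B$ and an integrable function $h$ not depending on $G$. Then
\[
\int_a^b\bigl\langle(\psi_G'-\psi_H')^2\bigr\rangle\,dt\le\frac2\beta\biggl(2B+\int_a^bh\,dt\biggr).
\]
\end{thm}

\begin{proof}
Let $\Phi_A:=\log\sum_{G\in A}e^{-\beta\psi_G}$ and $\Phi:=\max_{A\in\mathcal A}\Phi_A$, so that $A(\x)$ is the first maximizer of $\Phi_A$. By analyticity, any two of the functions $\Phi_A$ either coincide or agree at only finitely many points of $[a,b]$. Hence finitely many points cut $[a,b]$ into open intervals on each of which $A(\x)$ is constant. On these intervals, differentiation gives
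\[
\Phi'=-\beta\langle\psi_G'\rangle,\qquad
\Phi''=\frac{\beta^2}{2}\bigl\langle(\psi_G'-\psi_H')^2\bigr\rangle-\beta\langle\psi_G''\rangle.
\]
At the cut points $\Phi'$ can only jump upwards, because $\Phi$ is a maximum of smooth functions. Therefore
\[
\int_a^b\Bigl(\frac{\beta^2}{2}\bigl\langle(\psi_G'-\psi_H')^2\bigr\rangle-\beta h\Bigr)dt
\le\int_a^b\Phi''\,dt\le\Phi'(b-)-\Phi'(a+)\le2\beta B.\qedhere
\]
\end{proof}

\begin{ex}
Here is an illustration that is not needed later. Let $\psi_G(\x)=\sum_e x_e\sigma_e(G)$, a finite sum with $\sigma_e(G)\in\{-1,1\}$, as in the Sherrington--Kirkpatrick and Edwards--Anderson models. Let $\rho(G,H)$ be the fraction of indices $e$ with $\sigma_e(G)\ne\sigma_e(H)$, and let $m=\card(\mathcal S)$. Suppose that the inputs are independent, with densities bounded by $M$. Theorem~\ref{key}, with $B=1$, $h=0$ and $[a,b]$ increasing to $\R$, gives $\E\langle\rho(G,H)\rangle\le M/\beta$. Take $\beta=2M/(\varepsilon\delta)$. By Lemma~\ref{soft}, with probability at least $1-\delta$, the solutions of excess at most $\theta$ are covered by at most $2e^{2M\theta/(\varepsilon\delta)}$ balls of radius $\varepsilon$.
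\end{ex}

\section{Traveling salesman problem}\label{tsp}
From now on $n\ge4$, and Definition~\ref{gibbs} is used with $\mathcal S$ the set of tours on $[n]$ and
\[
\rho=d_n,\qquad m=n,\qquad \psi_G(\x)=\sum_{\{i,j\}\in E(G)}|x_i-x_j|.
\]
We multiply all the points $X_i$ and $X_i'$ by $n^{1/d}$, which does not affect the optimal tours. The next lemma is classical \cite{Few,Steele}; a proof is in the appendix.

\subsection{Uniformly distributed points}\label{unif}

\begin{lmm}\label{classical}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Skipping a point does not lengthen a tour. A new point can be inserted into a tour at a cost of at most twice its distance to the nearest point of the tour.
\item Any $k\ge2$ points in a cube of side $s$ admit a tour of length at most $Csk^{1-1/d}$. The sum of their nearest neighbor distances obeys the same bound.
\end{enumerate}
\end{lmm}

After rescaling, the points of Theorem~\ref{main} are uniform in a cube of volume $n$. Lemma~\ref{classical}(b) and symmetry give
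\begin{equation}\label{length}
\opt(\X)\le Cn,\qquad \E\, r_1(\X)\le C.
\end{equation}
We first use the sister tours of \cite{CR} to reduce the theorem to a bound on $W$. This step works for i.i.d.\ points with any density.

\begin{lmm}\label{sister}
Let $\varepsilon\in(0,1)$, $n\ge12/\varepsilon$ and $\beta,\theta>0$, and define $W$ using $(\varepsilon/2)$-packings. The covering asserted in Theorem~\ref{main} exists, with at most $2e^{\beta\theta}$ balls, outside an event of probability at most
\[
\P(W(\X)>2)+2\varepsilon^{-1}\,\P(r_1(\X)>\theta/4).
\]
\end{lmm}

\begin{proof}
Skip $X_i'$ in the tour $\widehat G_i$, and insert $X_i$ as in Lemma~\ref{classical}(a). Each operation changes three edges, so the resulting tour $G_i^*$ satisfies $d_n(G_i^*,\widehat G_i)\le6/n\le\varepsilon/2$. Moreover,
\[
\psi_{G_i^*}(\X)\le\opt(\X^{(i)})+2r_i(\X)\le\opt(\X)+2r_i(\X^{(i)})+2r_i(\X),
\]
where the second inequality comes from the same two operations with $\X$ and $\X^{(i)}$ interchanged.

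Let $S$ be the set of $i$ for which both $r_i(\X)$ and $r_i(\X^{(i)})$ are at most $\theta/4$. Both variables have the law of $r_1(\X)$. By Markov's inequality, the probability that $\card(S)<(1-\varepsilon)n$ is at most $2\varepsilon^{-1}\P(r_1(\X)>\theta/4)$. The tours $G_i^*$ with $i\in S$ have excess at most $\theta$. If $W(\X)\le2$, Lemma~\ref{soft}(a) covers them by at most $2e^{\beta\theta}$ balls of radius $\varepsilon/2$. Doubling the radii covers the corresponding $\widehat G_i$.
\end{proof}

To bound $W$, we must show that two samples from $\mu_\X$ share most of their edges. Let $u_{ij}:=(x_i-x_j)/|x_i-x_j|$. If $j$ and $k$ are the neighbors of $i$ in $G$, then
\begin{equation}\label{grad}
\nabla_i\psi_G=u_{ij}+u_{ik}.
\end{equation}
The next lemma shows that this vector is nearly the same for the two samples. The one after it shows that this vector usually determines the neighbors.

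\begin{lmm}\label{var}
Let $Q$ be a cube of side $s\ge1$. For every $i$, and all positions of the points $x_j$ with $j\ne i$,
\[
\int_Q\bigl\langle|\nabla_i\psi_G-\nabla_i\psi_H|^2\bigr\rangle\,dx_i\le\frac{C(s^d+n)}{\beta}.
\]
\end{lmm}

\begin{proof}
Let $x_i$ move along a line parallel to a coordinate axis. Since $d\ge2$, almost every such line avoids the other points. On such a line, $|x_i-x_j|$ is analytic, its first derivative lies in $[-1,1]$, and its second derivative is at most $1/|x_i-x_j|$. So Theorem~\ref{key} applies with $B=2$ and $h=2/r_i$. Integrating over the lines that meet $Q$, and summing over the $d$ directions, we bound the left side by
\[
\frac{2d}{\beta}\biggl(4s^{d-1}+2\int_Q\frac{dx_i}{r_i}\biggr).
\]
Finally, $1/r_i\le1+\sum_{j\ne i}|x_i-x_j|^{-1}\mathbf 1\{|x_i-x_j|\le1\}$. The function $|z|^{-1}$ is integrable on the unit ball because $d\ge2$, so the last integral is at most $s^d+Cn$.
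\end{proof}

For $R\ge1$, call a vertex $i$ \textit{$R$-degenerate} if, for some $k\in\{2,4\}$, there are distinct $j_1,\ldots,j_k\ne i$ with
\begin{equation}\label{degdef}
\max_{1\le a\le k}|X_{j_a}-X_i|\le R\qquad\text{and}\qquad\biggl|\sum_{a=1}^k(-1)^au_{ij_a}\biggr|\le R^{-9}.
\end{equation}

\begin{lmm}\label{deg}
Each vertex is $R$-degenerate with probability at most $C/R$.
\end{lmm}

\begin{proof}
Fix $i,j_1,\ldots,j_k$. Given $X_i$, the points $X_{j_2},\ldots,X_{j_k}$ all lie within distance $R$ of it with probability at most $(CR^d/n)^{k-1}$. Given these points too, \eqref{degdef} confines $u_{ij_1}$ to a subset of the unit sphere of diameter at most $2R^{-9}$. It thus confines $X_{j_1}$ to a sector of volume at most $CR^{d}R^{-9(d-1)}$. Hence \eqref{degdef} has probability at most $Cn^{-k}R^{4d-9(d-1)}$. There are at most $n^k$ choices of $j_1,\ldots,j_k$, and $4d-9(d-1)\le-1$.
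\end{proof}

\begin{prop}\label{Wbound}
For all $\varepsilon>0$ and $\beta\ge1$, we have $\P(W(\X)>2)\le C\varepsilon^{-1}\beta^{-1/19}$.
\end{prop}

\begin{proof}
Put $R=\beta^{1/19}$. Given $\X$, draw $G$ and $H$ independently from $\mu_\X$. Let $V$ be the set of vertices that do not have the same pair of neighbors in $G$ and in $H$. Each edge of $E(G)\Delta E(H)$ has both ends in $V$, and each vertex meets at most four such edges. Thus $d_n(G,H)\le2\card(V)/n$, and Lemma~\ref{soft}(b) gives
\begin{equation}\label{WV}
\P(W(\X)>2)\le\frac{2}{\varepsilon}\,\E\, d_n(G,H)\le\frac{4}{\varepsilon n}\,\E\card(V).
\end{equation}
Every $i\in V$ is of at least one of the following types:
\begin{enumerate}[label=(\roman*)]
\item $|\nabla_i\psi_G-\nabla_i\psi_H|>R^{-9}$;
\item $i$ is an end of an edge of $G$ or $H$ that is longer than $R$;
\item $i$ is $R$-degenerate.
\end{enumerate}
Indeed, if (i) and (ii) fail, then \eqref{degdef} follows from \eqref{grad} once a common neighbor, if there is one, is cancelled.

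By Lemma~\ref{var} with $s^d=n$ and Markov's inequality, the expected number of vertices of type (i) is at most $CnR^{18}/\beta=Cn/R$. The number of vertices of type (ii) is at most $2(\psi_G+\psi_H)/R$, which has mean at most $Cn/R$ by Lemma~\ref{soft}(c) and \eqref{length}. By Lemma~\ref{deg}, the expected number of type (iii) is at most $Cn/R$. So $\E\card(V)\le Cn/R$, and \eqref{WV} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $n<12/\varepsilon$, use one ball for each tour. Otherwise apply Lemma~\ref{sister}. By Proposition~\ref{Wbound}, \eqref{length} and Markov's inequality, the exceptional event has probability at most $C_1\varepsilon^{-1}(\beta^{-1/19}+\theta^{-1})$, where $C_1\ge1$ depends only on $d$. This equals $\delta$ for $\theta=2C_1/(\varepsilon\delta)$ and $\beta=\theta^{19}$. The number of balls is then at most $2\exp(\theta^{20})$.
\end{proof}

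\begin{remark}
The bound on $W$ also controls the whole set of near optimal tours. On the event $\{W(\X)\le2\}$, for every $\theta$ with $2e^{\beta\theta}<n$, any $\varepsilon$-packing of tours of excess at most $\theta$ has at most $2e^{\beta\theta}$ elements. Indeed, a larger one would contain a member of $\mathcal A$ whose sum in Definition~\ref{gibbs} exceeds $2$. In the original scale, these packing numbers are therefore tight in any window of length $O(n^{-1/d})$, as in \cite[Theorem 3.8.3]{CR}.
\end{remark}

\subsection{Arbitrary densities}\label{dens}
The integrand in Lemma~\ref{var} is non-negative, so an upper bound on the density is all that we need in order to use it. Every density has such a bound outside a set of small probability. This leads to the general form of the theorem.

\begin{thm}\label{general}
Let $d\ge2$, and let $f$ be any probability density on $\R^d$. If the points are drawn from $f$, then Theorem~\ref{main} remains true, without the explicit bound, for some $K=K(\varepsilon,\delta,f)$.
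\end{thm}

A set covered by $K$ balls of radius $\varepsilon/2$ contains no $\varepsilon$-packing with more than $K$ elements. So Theorem~\ref{general} gives stability in the sense of \cite[Definition 1.4.7]{CR}, and it contains \cite[Theorem 3.10.3]{CR}.

When $f$ has heavy tails, \eqref{length} can fail. We use the following local substitute, proved in the appendix. For $I\subseteq[n]$, let $\psi_G^I$ be the total length of the edges of $G$ that have both ends in $I$.

\begin{lmm}\label{local}
If the points $x_i$ with $i\in I$ lie in a cube of side $s$, then every tour $G$ satisfies
\[
\psi_G^I\le\psi_G-\opt+Csn^{1-1/d}.
\]
\end{lmm}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $\gamma=\varepsilon\delta/84$. Choose $M\ge1$ so that $D_0:=\{y\in[-M,M]^d:f(y)\le M\}$ has probability at least $1-\gamma$ under $f$. The set $D:=n^{1/d}D_0$ lies in a cube of side $s=2Mn^{1/d}$, and the rescaled points have density at most $M/n$ on $D$. Let $I:=\{i:X_i\in D\}$. We write $C_M$ for constants that depend only on $d$ and $M$.

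Define $W$ using $(\varepsilon/2)$-packings and some $\beta\ge1$, and let $R,G,H,V$ be as in the proof of Proposition~\ref{Wbound}. Discard the vertices outside $I$, together with their neighbors in $G$ and $H$. The expected number discarded is at most $5\gamma n$. Each remaining vertex of $V$ is of type (i), (ii) or (iii), and we count these again.
\begin{enumerate}[label=(\roman*)]
\item By Lemma~\ref{var}, a given vertex lies in $I$ and is of type (i) with probability at most $R^{18}(M/n)\,C(s^d+n)/\beta\le C_M/R$.
\item At most $2(\psi_G^I+\psi_H^I)/R$ remaining vertices are of type (ii). By Lemma~\ref{local} and Lemma~\ref{soft}(c), this has mean at most $C_Mn/R$.
\item A remaining vertex of $V$ of neither type satisfies \eqref{degdef} with $j_1,\ldots,j_k\in I$. In the proof of Lemma~\ref{deg}, the density $1/n$ of each of these $k\le4$ points is now replaced by the bound $M/n$. So this has probability at most $CM^4/R$ for each vertex.
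\end{enumerate}
Thus $\E\card(V)\le(5\gamma+C_M/R)n$. Applying \eqref{WV} with $\varepsilon/2$ in place of $\varepsilon$, we get
\[
\P(W(\X)>2)\le\varepsilon^{-1}\bigl(40\gamma+C_M\beta^{-1/19}\bigr).
\]
Next, Lemma~\ref{classical}(b) gives $\sum_{i\in I}r_i(\X)\le C_Mn$ unless $I$ is a singleton. So at most $1+C_Mn/\theta$ indices $i\in I$ have $r_i(\X)>\theta/4$, and by symmetry
\[
\P(r_1(\X)>\theta/4)\le\gamma+n^{-1}+C_M\theta^{-1}.
\]
The exceptional event in Lemma~\ref{sister} therefore has probability at most
\[
\varepsilon^{-1}\bigl(42\gamma+2n^{-1}+C_M\beta^{-1/19}+C_M\theta^{-1}\bigr).
\]
Since $42\gamma/\varepsilon=\delta/2$, we can choose $\beta$, $\theta$ and $n_0\ge12/\varepsilon$ so that this is at most $\delta$ for all $n\ge n_0$. Any integer $K\ge\max(n_0,2e^{\beta\theta})$ then works for every $n$.
\end{proof}

\section{Appendix}

\subsection{Supplementary materials for Section~\ref{tsp}}

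\begin{proof}[Proof of Lemma~\ref{classical}]
Here a tour of one point has length zero, and a tour of two points traverses the segment between them twice.

(a) The first claim is the triangle inequality. For the second, let $y$ be the point of the tour nearest to the new point $x$, and insert $x$ between $y$ and the next point $z$. The cost is $|y-x|+|x-z|-|y-z|\le2|x-y|$.

(b) Cut the cube into $q^d<k$ equal subcubes, where $q=\lceil k^{1/d}\rceil-1\ge k^{1/d}/2$. Two of the points share a subcube, so they are within distance $2\sqrt d\,sk^{-1/d}$. Remove one of the two, take a shortest tour of the other $k-1$ points, and reinsert it by (a). By induction, there is a tour of length at most $4\sqrt d\,s\sum_{j=2}^kj^{-1/d}\le Csk^{1-1/d}$. Once the tour is oriented, the edge leaving each point is at least as long as the nearest neighbor distance of that point. This gives the second claim.
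\end{proof}

\begin{proof}[Proof of Lemma~\ref{local}]
We use the parity correction familiar from the algorithm of Christofides \cite{Chr}. We may assume that $\card(I)\ge2$, since otherwise $\psi_G^I=0$. By Lemma~\ref{classical}(b), there is a path $T$ with vertex set $I$ and length $\ell\le Csn^{1-1/d}$. Delete from $G$ the edges with both ends in $I$, and add $T$. The resulting graph is connected, because $T$ joins the ends of every deleted edge. Its vertices of odd degree lie in $I$ and are even in number. List them as $v_1,\ldots,v_{2k}$ in their order along $T$, and for each $a\in[k]$ add a second copy of the part of $T$ between $v_{2a-1}$ and $v_{2a}$. All degrees are now even, so there is an Euler circuit, and its length is at most $\psi_G-\psi_G^I+2\ell$. Skipping repeated vertices turns it into a tour that is no longer. Hence $\opt\le\psi_G-\psi_G^I+2\ell$.
\end{proof}

\end{document}
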